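\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{remark}{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt,leftmargin=*}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Sset}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\sq}{\mathsf q}
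\newcommand{\spp}{\mathsf p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}

\title{An invariance principle and exponential ergodicity\\
for switching diffusions with degenerate damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an invariance principle for switching diffusions whose drift is
dominated at high energy by fast conservative flows. If phase volume contracts
at a bounded rate and no set of undamped states is invariant under all these
flows, then the process is exponentially recurrent from almost every initial
state. The regime set may be countable and the rates may depend on the position.
No Lyapunov function is assumed, and none need exist. The proof bounds the
entropy produced by switching in $L^p$, with $p$ close to one. Minorization then
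gives exponential ergodicity, and for polynomial drifts a bracket condition across
regimes extends it to every initial state. As an application, a connected
anharmonic network with random velocity flips, whose interactions grow at least
as fast as its pinning, has a unique exponentially attracting steady state for
any placement and temperatures of the heat baths.
\end{abstract}

\noindent\textbf{Keywords:} regime-switching diffusion; degenerate damping;
invariance principle; entropy production; exponential ergodicity; oscillator network.

\noindent\textbf{2020 Mathematics Subject Classification:} 60J60; 60J25, 82C31.

\section{Introduction}\label{sec:intro}
Let $\Lambda$ jump from regime $i$ to regime $j$ at rate $q_{ij}(X_t)$, where
\[
dX_t=b_{\Lambda_{t-}}(X_t)\,dt+\sigma_{\Lambda_{t-}}(X_t)\,dW_t,\qquad X_t\in\R^d.
\]
In models of fluids and of heat conduction, the main part of $b_i$ is a nonlinear
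field that conserves energy and volume, and friction acts on a few coordinates.
Each frozen regime may then have motions that never feel the friction. We ask
when switching carries the energy to the damped coordinates and makes the process
ergodic. Our answer is that it suffices for the regimes to have no
\emph{common} invariant set of undamped states at high energy.

The usual proof of exponential ergodicity needs minorization and a Lyapunov
function. \citet{Cheng} obtains minorization from one regular controlled path,
even if all frozen laws are singular. The Lyapunov function is a hypothesis
there. It is constructed from coupled matrix equations for a network with linear
couplings, in which switching spreads the damping from one node. The nonlinear
criteria of \citet{CH}, \citet{Shao} and \citet{TM} assign a rate of dissipation
or contraction to each regime and require a favourable average. When every regime
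has an undamped direction, the natural rates are all zero.

Without switching, partial damping is treated by showing that the conservative
flow leaves the undamped set. This is the method of \citet{RBT} for oscillator
chains, of \citet{CEHR} for networks with suitably placed baths, and of
\citet[Theorem~1.1]{BL} for quadratic nonlinearities. With switching,
\citet{HM} construct stationary measures for random splittings of the Lorenz~96
and Galerkin Euler equations, using the solvability of the individual flows.
\citet[Theorem~1.12]{BBCL} treat an Euler-type nonlinearity that is resampled
from an open set of coefficients. These arguments bound from below the
probability of a dissipative event, starting from each state of high energy.

For deterministic switched systems, common invariant sets are the natural
obstruction to stability; see \citet{MAG}. The random problem has a further
difficulty. At high energy the flows have speed $\omega\gg1$. A switching schedule
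that leaves the undamped set may need several visits of length $1/\omega$, and its
probability is then a negative power of $\omega$. A typical visit is much longer
and can bring the state back to the undamped set along a stable manifold.
Section~\ref{subsec:example} shows that this trap does occur. There, some states
escape to infinity although every direction is damped in one of two regimes.

We therefore estimate densities instead of trajectories. The entropy produced by
switching is balanced by the contraction of volume, so it stays bounded however
fast the flows are. This forces the high-energy limits of the occupation measures
in the different regimes to have the same support. Each limit is invariant under
its own flow, and the common support must consist of undamped states.

The paper has three main results. \textup{(1)} Theorem~\ref{thm:main} is the
invariance principle. It needs no hypothesis on the rank of the noise, and with
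minorization it gives exponential ergodicity from almost every state
(Theorem~\ref{thm:ae}). \textup{(2)} For polynomial drifts and additive noise, a
bracket condition across regimes removes the exceptional set
(Theorem~\ref{thm:every}). For quadratic systems this yields exponential
ergodicity from two algebraic conditions, one for the damping and one for the
noise (Proposition~\ref{prop:poly}). \textup{(3)} Theorem~\ref{thm:network} gives
the steady state of anharmonic networks with velocity flips on every connected
graph. For chains this model was studied by \citet{BO}.

Several ingredients have precedents. Our volume condition is a weak form of the
dual Lyapunov inequality of \citet{Rantzer}, whose conclusions also hold almost
everywhere. The balance in Lemma~\ref{lem:balance} is a relative entropy
inequality as in \citet{MMP}. \citet{BBPS} use a related balance between Fisher
information and volume contraction to bound Lyapunov exponents. Power inequalities
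like Lemma~\ref{lem:power} are known in potential theory \citep{GV}.
Section~\ref{sec:every} combines stochastic Taylor expansions, as in \citet{KS},
with finite generation along polynomial flows, as in \citet{NY}. Bracket conditions
across regimes appear in \citep{BH,BLMZ} for flows and are discussed in \citep{TM}
for diffusions.

Section~\ref{sec:results} states the results. Section~\ref{sec:entropy} proves
the invariance principle, and Section~\ref{sec:every} treats all initial states.
Applications are in Section~\ref{sec:examples}, and two facts about frozen
diffusions are proved in Appendix~\ref{app}.

\section{Assumptions and main results}\label{sec:results}
\subsection{Model and volume condition}
Let $\Sset$ be finite or countable and put $E=\R^d\times\Sset$. The coefficients
$b_i,\sigma_i$ are $C^\infty$, and
$\LL_i=b_i\cdot\nabla+\frac12\tr(\sigma_i\sigma_i^\top D^2)$ has formal Lebesgue
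adjoint $\LL_i^*$. The rates $q_{ij}\ge0$ are Borel, and
$q_i=\sum_{j\ne i}q_{ij}$ is bounded for each $i$. Thinning Poisson clocks
constructs the strong Markov process $Z=(X,\Lambda)$, with semigroup $P_t$.
Let $\G$ be the graph on $\Sset$ with an edge $i\to j$ when $\inf_xq_{ij}(x)>0$.

\emph{We assume throughout that $Z$ is nonexplosive and that $\G$ is strongly
connected.} Since $q_i$ is bounded, the frozen diffusions are nonexplosive too.
We write $\mu(f)=\int f\,d\mu$, $\|\mu\|_\TV=\sup_A|\mu(A)|$ and
$\|\mu\|_w=\sup_{|f|\le w}|\mu(f)|$.

\begin{assumption}[Volume condition]\label{ass:vol}
There are $U\in C^\infty(\R^d)$ and $\alpha_i>0$ such that the measures
$\m_i(dx)=\alpha_ie^{-U(x)}dx$ form a probability $\m$ on $E$ with the following
properties. Put
\[
r_i=e^U\LL_i^*e^{-U},\qquad \hat q_{ij}=\frac{\alpha_j}{\alpha_i}q_{ji},\qquad
\hat q_i=\sum_{j\ne i}\hat q_{ij}.
\]
Each $\hat q_i$ is bounded, and there are $D\ge0$ and continuous $g_i\ge0$ with
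\begin{equation}\label{eq:vol}
r_i+\hat q_i-q_i\le D-g_i .
\end{equation}
For every $L$, only finitely many $i$ have $\inf_x g_i(x)\le L$.
\end{assumption}

\begin{remark}
For finite $\Sset$ the rates can be absorbed in $D$. For constant $\sigma_i$,
\[
r_i=b_i\cdot\nabla U-\dv b_i+\tfrac12|\sigma_i^\top\nabla U|^2
-\tfrac12\tr(\sigma_i\sigma_i^\top D^2U).
\]
Thus \eqref{eq:vol} bounds the growth of $U$ and the contraction of volume, and
$g_i$ measures the damping. The condition alone gives no recurrence: Brownian
motion satisfies it with $U=(1+|x|^2)^{1/2}$ and $g=0$.
\end{remark}

\subsection{The invariance principle}
Fix $a_1,\dots,a_d>0$ and the dilations
$\delta_R=\operatorname{diag}(R^{a_1},\dots,R^{a_d})$. Let $|\cdot|_*$ be
continuous, positive away from $0$, and such that $|\delta_Rx|_*=R|x|_*$.

\begin{assumption}[Fast flows and damping]\label{ass:flow}
There is a finite nonempty $\mathcal J\subset\Sset$ with the following properties.
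\begin{enumerate}
\item For $i\in\mathcal J$ there are a smooth vector field $B_i$ on
$\R^d\setminus\{0\}$, whose flow preserves $|\cdot|_*$, and speeds
$\omega_i(R)\to\infty$, such that
\[
\omega_i(R)^{-1}\bigl[\LL_i(\phi\circ\delta_R^{-1})\bigr]\circ\delta_R
\longrightarrow B_i\cdot\nabla\phi\qquad\text{uniformly as }R\to\infty
\]
for every $\phi\in C_c^\infty(\R^d\setminus\{0\})$.
\item Call $y\ne0$ \emph{damped} if $\inf_Og_i\circ\delta_R\to\infty$ for some
$i\in\mathcal J$ and some neighborhood $O$ of $y$. Every nonempty compact subset of
$\R^d\setminus\{0\}$ that is invariant under the flows of all the $B_i$, for
positive and negative times, contains a damped point.
\end{enumerate}
\end{assumption}

\begin{theorem}[Invariance principle]\label{thm:main}
Let Assumptions~\ref{ass:vol} and~\ref{ass:flow} hold. For every $\vartheta>0$
there are a compact set $\C\subset E$, a rate $\rho>0$ and a Borel function
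$V:E\to[1,\infty]$, with $V\in L^2(\m)$ and $P_tV\le e^tV$, such that
\begin{equation}\label{eq:occupation}
\PP_z\Bigl\{\int_0^t\one_{\C^c}(Z_s)\,ds\ge\vartheta t\Bigr\}\le V(z)e^{-\rho t},
\qquad z\in E,\ t\ge0.
\end{equation}
In particular, if $P_t$ is Feller, it has an invariant probability.
\end{theorem}

\subsection{Exponential ergodicity from minorization}
A set $\C$ is \emph{small} if $P_{t_0}(z,\cdot)\ge\epsilon\nu$ for all $z\in\C$,
for some $t_0>0$, $\epsilon\in(0,1)$ and probability $\nu$.

\begin{theorem}[Ergodicity from almost every state]\label{thm:ae}
Let Assumptions~\ref{ass:vol} and~\ref{ass:flow} hold, and let every compact set be
small. Then there is a unique invariant probability $\pi$, and for some $\rho>0$ and
$V\in L^2(\m)$,
\begin{equation}\label{eq:ae}
\|P_t(z,\cdot)-\pi\|_\TV\le V(z)e^{-\rho t},\qquad z\in E,\ t\ge0.
\end{equation}
\end{theorem}

\begin{proof}
Take $\C,V,\rho$ from Theorem~\ref{thm:main} with $\vartheta=1/3$. We use the
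coupling of \citet{RR}. Run copies from $z$ and $z'$ independently until both are in
$\C$. Choose their positions $t_0$ time units later so that they agree with
probability at least $\epsilon$, and fill in each path conditionally on its
endpoints. If they agree, keep them together. Otherwise repeat the procedure.
Each marginal is a copy of $Z$.

Outside an event of probability $(V(z)+V(z'))e^{-\rho t}$, the copies are
simultaneously in $\C$ for a total time at least $t/3$ before $t$. If they have not
merged, at least $t/(3t_0)-1$ attempts have failed. After decreasing $\rho$,
\[
\|P_t(z,\cdot)-P_t(z',\cdot)\|_\TV\le M(V(z)+V(z'))e^{-\rho t}.
\]
Integrate in $z'$ against $P_s(z,\cdot)$, $0\le s\le1$, and use $P_sV\le eV$.
This shows that $P_t(z,\cdot)$ converges exponentially whenever $V(z)<\infty$.
The limit $\pi$ is invariant and independent of $z$, and \eqref{eq:ae} holds with a
multiple of $V$. If $\pi'\ne\pi$ were invariant, the positive and negative parts of
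$\pi'-\pi$ would be nonzero, invariant and mutually singular. Both would charge one
compact set, so both would dominate a multiple of its minorizing measure. This is
impossible.
\end{proof}

\subsection{A bracket criterion for every initial state}
Give the variable $x_k$ the weight $a_k$. Write $\sigma_i^{(l)}$ for the columns of
$\sigma_i$, and $[X,F]=DF\,X-DX\,F$.

\begin{assumption}[Polynomial coefficients and brackets]\label{ass:poly}
\leavevmode
\begin{enumerate}
\item The set $\Sset$ is finite, the $\sigma_i$ are constant and the $a_k$ are integers.
For an integer $\kappa\ge1$, the $k$th component of each $b_i$ is a polynomial of
weighted degree at most $a_k+\kappa$.
\item We have $U\ge1$ and $\LL_ie^U\le C_1e^U$ for a constant $C_1\ge0$. For some
$\kappa'\ge\kappa$, the function $U$ lies between two positive multiples of
$1+|x|_*^{\kappa'}$.
\item At every point, $\R^d$ is spanned by the brackets
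$[X_k,[\dots,[X_1,\sigma_j^{(l)}]\dots]]$, $k\ge0$, in which each $X_r$ is a drift
or a noise column of any regime.
\end{enumerate}
\end{assumption}

\begin{theorem}[Ergodicity from every state]\label{thm:every}
Add Assumption~\ref{ass:poly} to the hypotheses of Theorem~\ref{thm:ae}. For every
$\beta>0$ there are $\beta',\rho>0$ and $M<\infty$ such that
$\pi(e^{\beta'U})<\infty$ and
\begin{equation}\label{eq:every}
\|P_t((x,i),\cdot)-\pi\|_{e^{\beta'U}}\le Me^{\beta U(x)}e^{-\rho t}
\qquad\text{for all }(x,i)\in E,\ t\ge0.
\end{equation}
\end{theorem}

Proposition~\ref{prop:small} reduces the hypothesis on small sets to accessibility
of one point.

\section{Recurrence from bounded entropy production}\label{sec:entropy}
Assumptions~\ref{ass:vol} and~\ref{ass:flow} hold in this section. For a locally
bounded Borel $k$, let $P_t^{i,k}\phi(x)=\E_x[e^{-\int_0^tk(Y_s)ds}\phi(Y_t)]$,
where $Y$ is the diffusion generated by $\LL_i$. For a measure $\mathsf s$ put
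$\mathsf sG^{i,k}=\int_0^\infty\mathsf sP_t^{i,k}\,dt$.

\subsection{Occupation densities and the entropy balance}\label{subsec:balance}
Fix a finite set $\F\subset\Sset$, Borel functions $\psi:E\to[-1,1]$ and
$\varphi:E\to[0,\infty)$ with $\varphi$ bounded, and an exponent
$p=1+\eps\in(1,2]$. Put $\lambda_i=D+1+\sup(q_i+\hat q_i)$. Then
$\lambda_i-r_i\ge1$ and $\lambda_i-q_i+\psi_i\ge0$. For $i\in\F$ define
\[
\phi_i[f]=\varphi_i+(\lambda_i-q_i+\psi_i)f_i+\sum_{j\in\F\setminus\{i\}}\hat q_{ij}f_j,
\qquad
f_i^{(n+1)}\m_i=\bigl(\phi_i[f^{(n)}]\,\m_i\bigr)G^{i,\lambda_i},
\]
starting from $f^{(0)}=0$, and set $f_i^{(n)}=0$ for $i\notin\F$.
By Lemma~\ref{lem:power}, the densities $f^{(n)}$ exist and each is bounded.
They increase with $n$, and
\begin{equation}\label{eq:duhamel}
\lim_{n\to\infty}\m(f^{(n)})=\int_E\varphi(z)\,
\E_z\int_0^{\tau_\F}e^{\int_0^t\psi(Z_s)ds}\,dt\;\m(dz),
\end{equation}
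where $\tau_\F$ is the exit time of $\Lambda$ from $\F$. To see this, decompose the
right side according to the switches. A visit to $i$ of length $t$ has weight
$e^{-\lambda_it}\exp\int(\lambda_i-q_i+\psi_i)$, and a switch has weight $q_{ij}$.
Expand the last exponential in powers. All terms are nonnegative, and $f^{(n)}$
collects those with fewer than $n$ factors $q_{ij}$ or $\lambda_i-q_i+\psi_i$.

Now fix $n\ge1$ and write $f=f^{(n)}$. For $i\in\F$ set
\[
\begin{gathered}
k_i=p\lambda_i+\eps(g_i-D+\hat q_i-q_i),\\
\mu_i=f_i^p\m_i,\qquad \mathsf s_i=pf_i^\eps\phi_i[f]\,\m_i,\qquad
\bar\mu_i=\mathsf s_iG^{i,k_i}.
\end{gathered}
\]
We write $\mu,\bar\mu$ for the corresponding measures on $E$. By \eqref{eq:vol},
$k_i\le p\lambda_i-\eps r_i$. Also $\phi_i[f^{(n-1)}]\le\phi_i[f]$. Hence
\begin{equation}\label{eq:basic}
\mu_i\le\bar\mu_i,\qquad \lambda_i\le k_i-\eps g_i\le3\lambda_i,\qquad
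\bar\mu_i(k_i)=\mathsf s_i(1)<\infty .
\end{equation}
The first relation follows from Lemma~\ref{lem:power}. The last holds because
$\int_0^\infty P_t^{i,k_i}k_i\,dt=1$.

By convexity, $\Phi(a,b)=a^p-pab^\eps+\eps b^p$ is nonnegative for $a,b\ge0$.
Define a finite measure on $\R^d$ by
\begin{equation}\label{eq:e}
\mathsf e=\sum_{i\in\F}\Bigl[g_i\bar\mu_i+\frac1\eps(\bar\mu_i-\mu_i)
+\frac1\eps\sum_{j\in\F\setminus\{i\}}q_{ij}\Phi(f_i,f_j)\,\m_i\Bigr].
\end{equation}
Its three terms account for damping, spreading within a regime, and switching.
As $\eps\to0$, $\Phi(a,b)/\eps$ tends to the relative entropy density
$a\log(a/b)-a+b$.

\begin{lem}[Entropy balance]\label{lem:balance}
We have
\begin{equation}\label{eq:balance}
\mathsf e(1)\le\mu\Bigl(D+\frac p\eps\psi\Bigr)+\frac p\eps\,\m(\varphi f^\eps).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal D=\sum_{i\ne j}\m_i(q_{ij}\Phi(f_i,f_j))$, with indices in $\F$.
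In $\mathsf s_i(1)$ use $\hat q_{ij}\m_i=q_{ji}\m_j$ and
$pf_jf_i^\eps=f_j^p+\eps f_i^p-\Phi(f_j,f_i)$. Summing over $i$ gives
\begin{align*}
\bar\mu(k)=\sum_i\mathsf s_i(1)
&\le p\,\m(\varphi f^\eps)+\mu\bigl(p(\lambda-q+\psi)+q+\eps\hat q\bigr)-\mathcal D\\
&=p\,\m(\varphi f^\eps)+\mu(k-\eps g)+\mu(\eps D+p\psi)-\mathcal D .
\end{align*}
By \eqref{eq:basic},
$\bar\mu(k)-\mu(k-\eps g)\ge\eps\bar\mu(g)+(\bar\mu-\mu)(1)$. Divide by $\eps$.
\end{proof}

The speed of the flows does not appear in \eqref{eq:balance}. The next lemma
compares two regimes at the same position, with no delay for the switch.

\begin{lem}[Comparison across an edge]\label{lem:edge}
For every edge $i\to j$ of $\G$ and every $\eta>0$ there are $M<\infty$ and
$\eps_0>0$ such that $\bar\mu_i\le M\bar\mu_j+\eta\,\mathsf e$ whenever $i,j\in\F$
and $\eps\le\eps_0$. The constants do not depend on $\F,\psi,\varphi,n$.
\end{lem}

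\begin{proof}
Fix $L>0$. If $b\le e^{-L-2}a$, then
\[
\Phi(a,b)\ge a^p\bigl(1-pe^{-\eps(L+2)}\bigr)
=a^p\bigl(\eps(L+1)+O(\eps^2)\bigr)\ge\eps La^p
\]
for $\eps\le\eps_0(L)$. Thus $a^p\le e^{2L+4}b^p+(\eps L)^{-1}\Phi(a,b)$ for all
$a,b\ge0$. Since $\bar\mu_i\le\mu_i+\eps\mathsf e$, we obtain
\[
\bar\mu_i\le e^{2L+4}\frac{\alpha_i}{\alpha_j}\,\mu_j
+\Bigl(\frac1{L\inf q_{ij}}+\eps\Bigr)\mathsf e .
\]
Choose $L$ large and then $\eps_0$ small.
\end{proof}

\subsection{From mass at infinity to an invariant set}
\begin{proposition}\label{prop:tight}
For every $\theta>0$ there are a finite $\F_0\subset\Sset$, a compact $\C\subset E$
and $\eps_0>0$ such that
\begin{equation}\label{eq:tight}
\mu(\C^c)\le\theta\bigl(\mu(1)+\mathsf e(1)\bigr)
\end{equation}
for all finite $\F\supset\F_0$, all $\eps\le\eps_0$, and all $\psi,\varphi,n$.
\end{proposition}

\begin{proof}
\emph{1. Reduce to an estimate on shells.}
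Choose a finite $\F_0\supset\mathcal J$ that induces a strongly connected subgraph
of $\G$ and has $g_i\ge2/\theta$ for $i\notin\F_0$. Then
$\sum_{i\notin\F_0}\mu_i(1)\le\theta\mathsf e(1)/2$. Put
\[
\mathsf n=\mathsf e+\sum_{i\in\F_0}(\bar\mu_i+\mathsf s_i),\qquad
A_R=\{R\le|x|_*\le2R\},\qquad S_R=\{R/2<|x|_*<4R\}.
\]
By \eqref{eq:basic} and \eqref{eq:e}, $\bar\mu_i\le\mu_i+\mathsf e$ and
$k_i\bar\mu_i\le3\lambda_i\bar\mu_i+\mathsf e$. Hence
$\mathsf n(1)\le C_0(\mu(1)+\mathsf e(1))$, where $C_0$ depends only on $\F_0$.
We claim that for each $\eta>0$ there are $R_0$ and $\eps_0$ such that
\begin{equation}\label{eq:shell}
\sum_{i\in\F_0}\bar\mu_i(A_R)\le\eta\,\mathsf n(S_R),\qquad R\ge R_0,\ \eps\le\eps_0,
\end{equation}
for all the remaining data. Sum \eqref{eq:shell} over $R=2^lR_0$, $l\ge0$. Each
point lies in at most three of the sets $S_R$. With $\eta=\theta/(6C_0)$ this gives
\eqref{eq:tight} for $\C=\{|x|_*\le R_0\}\times\F_0$.

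\emph{2. Pass to a high-energy limit.}
If the claim fails for some $\eta$, there is a sequence of data violating
\eqref{eq:shell} with $R\to\infty$ and $\eps\to0$. Restrict $\bar\mu_i$ to $S_R$,
divide by $\mathsf n(S_R)$, and push forward by $\delta_R^{-1}$. The resulting
measures on $S_1$ have mass at most one. Along a subsequence they converge vaguely
to measures $\nu_i$, $i\in\F_0$. Since $A_1$ is compact, $\sum_i\nu_i(A_1)\ge\eta$.

\emph{3. Each limit is invariant under its own flow.}
Let $i\in\mathcal J$, $\phi\in C_c^\infty(S_1)$ and $\phi_R=\phi\circ\delta_R^{-1}$.
Dynkin's formula gives $\int_0^\infty P_t^{i,k_i}(\LL_i-k_i)\phi_R\,dt=-\phi_R$, so
\[
|\bar\mu_i(\LL_i\phi_R)|=|\bar\mu_i(k_i\phi_R)-\mathsf s_i(\phi_R)|
\le3\lambda_i\|\phi\|_\infty\,\mathsf n(S_R).
\]
Dividing by $\omega_i(R)\mathsf n(S_R)$ yields $\nu_i(B_i\cdot\nabla\phi)=0$.
The flow of $B_i$ is complete on $S_1$ and preserves $C_c^\infty(S_1)$. Therefore
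$\nu_i$ is invariant under it, and so is the support of $\nu_i$ in $S_1$.
Moreover $g_i\bar\mu_i\le\mathsf e\le\mathsf n$. Thus $\nu_i(O)=0$ for every open
$O\subset S_1$ on which $g_i\circ\delta_R\to\infty$ uniformly.

\emph{4. The limits have the same support.}
Let $i\to j$ be an edge in $\F_0$, and let $\phi\in C_c(S_1)$ take values in $[0,1]$.
For every $\eta'>0$, Lemma~\ref{lem:edge} gives
$\nu_i(\phi)\le M(\eta')\nu_j(\phi)+\eta'$. So $\nu_j(\phi)=0$ implies
$\nu_i(\phi)=0$, that is, $\supp\nu_i\subset\supp\nu_j$. By strong connectivity all
the $\nu_i$ have one support, which is nonempty by Step~2. By Step~3 it is invariant
under every $B_i$, $i\in\mathcal J$, and contains no damped point. Its intersection
with a level set of $|\cdot|_*$ that it meets is compact. This contradicts
Assumption~\ref{ass:flow}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L=(D+3)/\vartheta$ and apply Proposition~\ref{prop:tight} with $\theta=1/L$.
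Fix $\eps\le\eps_0$ so small that $\rho=\eps/p$ satisfies $\rho(L+D+2)\le1$, and set
\[
\psi=\rho\,(L\one_{\C^c}-D-2),\qquad
V_0(z)=\E_z\int_0^\infty e^{\int_0^t\psi(Z_s)ds}\,dt .
\]
By \eqref{eq:balance}, \eqref{eq:tight} and H\"older's inequality in $L^p(\m)$,
\[
\mathsf e(1)\le L\mu(\C^c)-2\mu(1)+\rho^{-1}\m(\varphi f^\eps)
\le\mathsf e(1)-\|f\|_p^p+\rho^{-1}\|\varphi\|_p\|f\|_p^\eps .
\]
All terms are finite, so $\m(f)\le\|f\|_p\le\rho^{-1}\|\varphi\|_p$.
Let $n\to\infty$ and $\F\uparrow\Sset$ in \eqref{eq:duhamel}. We get
$\m(\varphi V_0)\le\rho^{-1}\|\varphi\|_p$ for all bounded $\varphi\ge0$. Hence
$V_0\in L^{p/\eps}(\m)\subset L^2(\m)$. Since $\psi\ge-1$, we have $V_0\ge1$ and
$P_tV_0\le e^tV_0$.

Let $O_t=\int_0^t\one_{\C^c}(Z_s)ds$. Restricting the integral in $V_0$ to $[t,t+1]$
gives
\[
V_0(z)\ge\E_z\exp\bigl\{\rho\,(LO_t-(D+2)(t+1))\bigr\}
\ge e^{\rho t-(D+2)}\,\PP_z\{O_t\ge\vartheta t\}.
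\]
This is \eqref{eq:occupation} with $V=e^{D+2}V_0$. Since $\vartheta$ is arbitrary,
the averages $n^{-1}\int_0^n\m P_s\,ds$ are tight. For a Feller semigroup their
limit points are invariant.
\end{proof}

\section{From almost every to every initial state}\label{sec:every}
Assumption~\ref{ass:poly} holds in this section. We need a density bound on an event
whose probability does not vanish at high energy, so short visits cannot be used.
Constants $c,C>0$ may change from line to line. They do not depend on $R$ or on the
initial state.

A \emph{schedule} is a deterministic regime path whose jumps follow $\G$.
For $R\ge1$ put $\omega=R^\kappa$ and $h=R^{-1/2}$. Under a schedule, the process
$y_t=\delta_R^{-1}X_{t/\omega}$ solves, in regime $i$ and with a new Brownian motion,
\[
dy_t=\tilde b_i(y_t)\,dt+\tilde\sigma_i\,dW_t,\qquad
\tilde b_i=\omega^{-1}\delta_R^{-1}b_i\circ\delta_R,\qquad
\tilde\sigma_i=\omega^{-1/2}\delta_R^{-1}\sigma_i .
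\]
These coefficients are polynomials in $(y,h)$. The process $e^{U(X_t)-C_1t}$ is a
supermartingale. By Assumption~\ref{ass:poly}(ii), there is a closed ball $K$,
independent of $R$ and $T$, such that
\begin{equation}\label{eq:exit}
\PP\{y\text{ leaves }K\text{ before time }T\omega\}\le e^{C_1T-R}
\qquad\text{if }|X_0|_*\le R .
\end{equation}
In the equation for $y$ we multiply $\tilde b_i$ by a smooth cutoff equal to one near
$K$. The derivative $J_t=\partial y_t/\partial y_0$ then satisfies
$\|J_t^{\pm1}\|\le e^{Ct}$. For a covector $\xi_0$ put $\xi_t=(J_t^{-1})^\top\xi_0$.
Brackets always refer to the polynomial fields before the cutoff.

\subsection{One long visit}
\begin{lem}\label{lem:visit}
Fix a regime $i$ and a vector field $F$ that is polynomial in $(y,h)$. Let $F'$ be
$F$, $[\tilde b_i,F]$ or $[\tilde\sigma_i^{(l)},F]$. Start from $y_0\in K$, and stay
in regime $i$ for an independent time $\tau$ that is uniform on $[\omega,3\omega]$.
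With probability at least $c$, either $y$ leaves $K$ before $\tau$, or
\[
|\xi_\tau\cdot F(y_\tau)|\ge e^{-C\omega}|\xi_0\cdot F'(y_0)|.
\]
\end{lem}

\begin{proof}
\emph{1. A closed linear system.}
Put $\mathcal D_lG=[\tilde\sigma_i^{(l)},G]$ for $l\ge1$, and
$\mathcal D_0G=[\tilde b_i,G]+\frac12\sum_l\mathcal D_l^2G$. Until $y$ leaves $K$,
\[
d(\xi\cdot G(y))=\xi\cdot\mathcal D_0G(y)\,dt+\sum_l\xi\cdot\mathcal D_lG(y)\,dW^l .
\]
For a word $w$ in these indices, let $\mathcal D_w$ be the corresponding product,
and let $\|w\|$ be the length of $w$ with zeros counted twice. By Hilbert's basis
theorem, the $\R[y,h]$-module generated by all $\mathcal D_wF$ is generated by those
with $\|w\|\le N$, for some $N\ge2$. So, until the exit from $K$, the vector
$u=(\xi\cdot\mathcal D_wF(y))_{\|w\|\le N}$ solves
\[
du=M_0(y,h)u\,dt+\sum_lM_l(y,h)u\,dW^l
\]
with polynomial matrices. Cut these matrices off outside a neighborhood of $K$ and
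continue $u$ by the resulting equation. We have $|\xi_0\cdot F'(y_0)|\le C|u(0)|$,
so we may assume $u(0)\ne0$. By It\^o's formula, $\log|u|$ has bounded drift and
diffusion coefficients. Hence, for each $t\le2\omega$,
\begin{equation}\label{eq:long}
\PP\{|u(t)|\ge e^{-C\omega}|u(0)|\}\ge1/2 .
\end{equation}

\emph{2. A short window.}
Suppose that $y_0\in K$ and $|u(0)|=1$. The It\^o--Taylor formula
\citep[Chapter~5]{KP} for the component $u_\emptyset=\xi\cdot F(y)$ reads
\[
u_\emptyset(s)=\sum_{\|w\|\le N}u_w(0)I_w(s)+\mathcal R(s),\qquad
\E\mathcal R(s)^2\le Cs^{N+1},\quad s\le1,
\]
where the $I_w$ are the iterated It\^o integrals of $(t,W)$. The bound holds because
the integrands in the remainder are at most $C|u|$.

The processes $I_w$ are linearly independent. Indeed, if a combination vanishes, then
so do its initial value, its drift and its diffusion coefficients, and one concludes
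by induction on the length. Let $v$ be uniform on $[0,1]$ and independent of $W$.
By compactness of the unit sphere there is $c_1>0$ such that
$\PP\{|\sum_wa_wI_w(v)|\ge c_1|a|\}\ge c_1$ for all coefficient vectors $a$.
By Brownian scaling, the sum in the expansion at $s=s_0v$ is at least $c_1s_0^{N/2}$
in modulus with probability at least $c_1$. For a small fixed $s_0\le1$, Chebyshev's
inequality applied to $\mathcal R$ then gives
\begin{equation}\label{eq:short}
\PP\{|u_\emptyset(s_0v)|\ge\tfrac12c_1s_0^{N/2}\}\ge c_1/2 .
\end{equation}

\emph{3. Combine the two estimates.}
Let $t$ be uniform on $[\omega,2\omega]$. Apply \eqref{eq:long} at time $t$ and, if
$y$ has not left $K$, apply \eqref{eq:short} from that time. This proves the
assertion for the duration $t+s_0v$. The density of this duration is at most twice
that of $\tau$.
\end{proof}

\subsection{Smoothing with uniform probability}
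A control $u\in L^2$ is \emph{regular} for a schedule and an initial point if the
endpoint of $\dot\phi=b(\phi)+\sigma u$ has a surjective differential in $u$.

\begin{proposition}\label{prop:smooth}
There are $T,c,C>0$ such that, for every $z=(x,i)$ and every Borel $G\subset E$,
\begin{equation}\label{eq:smooth}
\m(G)\le e^{-CU(x)}\quad\Longrightarrow\quad P_T(z,E\setminus G)\ge c .
\end{equation}
Moreover, every $z$ admits a schedule starting in $i$ with a regular control from $x$.
\end{proposition}

\begin{proof}
Let $R=\max\{R_0,|x|_*\}$, with $R_0$ chosen below. Then
$\omega\le R^{\kappa'}\le CU(x)$.

\emph{1. Collect $d$ independent noise directions.}
By the basis theorem, the brackets in Assumption~\ref{ass:poly}(iii) of depth
$k\le n_0$ already span at every point, for some $n_0$. Their rescaled versions $F$
span whenever $h>0$. The least eigenvalue of $\sum FF^\top$ is a continuous
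semialgebraic function on $K\times[0,1]$ whose zeros lie in $\{h=0\}$. By the
\L ojasiewicz inequality \citep[Corollary~2.6.7]{BCR} it is at least $ch^{N'}$ for
some $N'$. Therefore
\begin{equation}\label{eq:loj}
\max_F|\xi\cdot F(y)|\ge e^{-C\omega}|\xi|,\qquad y\in K .
\end{equation}

Fix a closed walk in $\G$ through all regimes and start it at $i$. If there is only
one regime, use fictitious jumps of rate one. Follow this walk in $d$ blocks of
$n_0+1$ tours each. Give the resulting $n$ visits independent durations, uniform on
$[\omega,3\omega]$, and let one more visit last until $T\omega$, where $T=3n+1$.

At the start of block $a$, suppose that $v_1,\dots,v_{a-1}$ have been constructed.
Choose measurably a unit covector $\xi_0$ orthogonal to them. By \eqref{eq:loj},
unless $y$ has left $K$, some bracket
$F=[X_k,[\dots,[X_1,\tilde\sigma_j^{(l)}]\dots]]$ has
$|\xi_t\cdot F(y_t)|\ge e^{-C\omega}$ at that time. During each tour, use
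Lemma~\ref{lem:visit} to remove the outermost bracket at a visit to its regime.
At the other visits use the lemma with $F'=F$. After at most $n_0$ tours the field is
$\tilde\sigma_j^{(l)}$. Let $t_a$ be the end of the next visit to $j$, and put
$l_a=l$ and $v_a=J_{t_a}^{-1}\tilde\sigma_j^{(l)}$. If every use of the lemma
succeeds without an exit, then $|\xi_0\cdot v_a|\ge e^{-C\omega}$.

The distance from $v_a$ to the span of the previous vectors is at least
$|\xi_0\cdot v_a|$. So, with probability at least some $2c_0>0$ independent of $R$,
either $y$ leaves $K$ or
\begin{equation}\label{eq:det}
|\det(v_1,\dots,v_d)|\ge e^{-C\omega}.
\end{equation}
Choose $R_0$ so that the bound in \eqref{eq:exit} is at most $c_0$. The event
$\Omega_0$ that $y$ stays in $K$ and \eqref{eq:det} holds has probability at least $c_0$.

\emph{2. Bound the density on $\Omega_0$.}
Divide $[0,T\omega]$ into intervals of length $\Delta=e^{-C'\omega}$, with $C'$ large.
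Let $I_a$ be the last of these intervals that ends before $t_a$. It lies in the same
visit as $t_a$. Put $\zeta_a=\Delta^{-1/2}\int_{I_a}dW^{l_a}$. The derivative of the
endpoint in the Cameron--Martin direction $\Delta^{-1/2}\one_{I_a}$ of the component
$l_a$ is
\[
\partial_{\zeta_a}y_{T\omega}=\Delta^{1/2}J_{T\omega}\bigl(v_a+O(e^{C\omega}\Delta)\bigr).
\]
For large $C'$, \eqref{eq:det} gives $|\det\partial_\zeta y_{T\omega}|\ge e^{-C\omega}$
on $\Omega_0$.

There are at most $e^{C\omega}$ possible choices of the distinct pairs $(I_a,l_a)$.
Fix one choice, the durations, and the part of $W$ that is independent of the standard
Gaussian vector $\zeta$. The map $\zeta\mapsto y_{T\omega}$ is then smooth, and its
first two derivatives are at most $e^{C\omega}$. Partition $\R^d$ into cubes of side
$e^{-C''\omega}$, with $C''$ large. On any cube containing a point where the above
Jacobian bound holds, the map is injective and its Jacobian is at least half that
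bound. Change variables on each such cube. Summing against the Gaussian density, and
then over the choices, gives
\[
\PP\bigl(\Omega_0\cap\{y_{T\omega}\in G'\}\bigr)\le e^{C\omega}\Leb(G'\cap K)
\]
for Borel $G'\subset\R^d$. Since $U\le CR^{\kappa'}$ on $\delta_RK$, the probability
that $\Omega_0$ occurs and the unscaled endpoint lies in $G$ is at most
$e^{CU(x)}\m(G)$. Under the hypothesis of \eqref{eq:smooth}, with a large constant,
this is at most $c_0/2$.

\emph{3. Return to the switching process.}
In the original time the $n$ durations lie in $[1,3]$. The law of $Z$ on the event that
it follows our walk is obtained from the prescribed dynamics by integrating over the
switching times, with the weight $\prod q_{jk}\cdot\exp(-\int_0^Tq)$ evaluated along
the path. This weight has a positive lower bound, because the rates are bounded and
are bounded below on edges. This proves \eqref{eq:smooth}.

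Finally, fix durations and a Brownian path in $\Omega_0$. The trajectory and the matrix
$\partial_\zeta y_{T\omega}$ depend continuously on that path in the uniform norm. The
derivative of a close smooth approximation is therefore a regular control.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
Let $V,\rho$ be as in \eqref{eq:ae}. Since $V\in L^2(\m)$ and $U\ge1$, Chebyshev's
inequality and \eqref{eq:smooth} give $C_2$ such that
$\PP_{(x,i)}\{V(Z_T)\le e^{C_2U(x)}\}\ge c$ for all $(x,i)$. Let $\tau$ be the first
$k\ge1$ with $V(Z_{kT})\le\exp\{C_2U(X_{(k-1)T})\}$. Then
$\PP\{\tau\ge k\}\le(1-c)^{k-1}$. Use the Markov property at $\tau T$ and
$\min(1,s)\le s^a$ for $0<a\le1$. This gives
\[
\|P_t(z,\cdot)-\pi\|_\TV\le\PP_z\{\tau T>t\}
+\sum_{k\le t/T}e^{-a\rho(t-kT)}\,\E_z\bigl[e^{aC_2U(X_{(k-1)T})};\tau\ge k\bigr].
\]
We have $\E_ze^{U(X_t)}\le e^{U(x)+C_1t}$. If $2aC_2\le1$, the Cauchy--Schwarz and
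Jensen inequalities bound the last expectation by
$(1-c)^{(k-1)/2}e^{aC_2(U(x)+C_1kT)}$. For small $a$ the series converges, and
\[
\|P_t(z,\cdot)-\pi\|_\TV\le Me^{\beta U(x)/2}e^{-\rho't}
\]
for some $\rho'>0$. Put $\eta_t=P_{t+1}(z,\cdot)-P_t(z,\cdot)$. H\"older's inequality gives
\[
\|\eta_t\|_{e^{\beta'U}}\le(2\|\eta_t\|_\TV)^{1-\beta'}
\bigl(2e^{U(x)+C_1(t+1)}\bigr)^{\beta'}.
\]
For small $\beta'\le\beta/2$ this decays exponentially, with prefactor
$Me^{\beta U(x)}$. Summing over $t,t+1,\dots$ proves both assertions.
\end{proof}

\subsection{Small sets}
\begin{proposition}\label{prop:small}
Let Assumption~\ref{ass:poly} hold with continuous rates, and fix $(x_*,i_*)\in E$.
Suppose that for each compact $\C\subset E$ and each open $O\ni x_*$ there is one time
at which every state of $\C$ can be steered into $O\times\{i_*\}$, by a schedule and an
$L^2$ control. Then every compact set is small.
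\end{proposition}

\begin{proof}
We use two results of \citet[Sections~2.2 and~3.3]{Cheng}. They hold for smooth
coefficients and continuous, locally bounded rates, provided that the rates are
positive at the switching locations. First, a regular control from $(x_*,i_*)$ makes
$O\times\{i_*\}$ small for some open $O\ni x_*$. Second, if every state of a compact
set can be steered into $O\times\{i_*\}$ at a common time $T_{\rm a}$, then
$P_{T_{\rm a}}(\cdot,O\times\{i_*\})$ has a positive infimum on that set.
Proposition~\ref{prop:smooth} provides the regular control, and the Markov property
combines the two bounds.
\end{proof}

\section{Applications and examples}\label{sec:examples}
\subsection{Conservative polynomial nonlinearities}
Let $\Sset$ be finite, and let
\begin{equation}\label{eq:polymodel}
b_i(x)=B_i(x)-A_ix+c_i(x),\qquad x\cdot B_i(x)=0,\qquad\dv B_i=0 .
\end{equation}
Here $B_i$ is a homogeneous polynomial field of degree $d_i\ge2$, and $A_i$ is
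symmetric and positive semidefinite. The smooth functions $c_i,\sigma_i$ are bounded,
together with their first two derivatives. Regarding $B_i$ as a derivation, assume that
\begin{equation}\label{eq:rank}
\text{the polynomials }B_{i_1}\cdots B_{i_k}(x\cdot A_jx),\ k\ge0,
\text{ have no common zero with }|x|=1 .
\end{equation}
For one regime this is the condition of \citep[Theorem~1.1]{BL}, where $\dv B=0$ is not
needed. Section~\ref{subsec:example} shows that it is needed for two regimes.

\begin{proposition}\label{prop:poly}
Under \eqref{eq:polymodel} and \eqref{eq:rank}, Theorem~\ref{thm:main} applies with
$U=(1+|x|^2)^{1/2}$. Suppose in addition that $d_i=2$, $c_i=0$, the $\sigma_i$ are
constant, the rates are continuous, and Assumption~\ref{ass:poly}(iii) holds. Then there
is a unique invariant probability, and \eqref{eq:every} holds.
\end{proposition}

\begin{proof}
Direct differentiation gives $\LL_ie^U\le C_1e^U$, hence nonexplosion, and
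$r_i\le C-g_i$ with $g_i=x\cdot A_ix/U$. Assumption~\ref{ass:flow}(i) holds with
$\delta_Rx=Rx$, $\mathcal J=\Sset$ and $\omega_i=R^{d_i-1}$. Every point outside
$\bigcap_j\ker A_j$ is damped. On a subset of this intersection that is forward
invariant under all $B_i$, every polynomial in \eqref{eq:rank} vanishes. By homogeneity
the subset lies in $\{0\}$. This gives Assumption~\ref{ass:flow}(ii).

In the second case Assumption~\ref{ass:poly} holds with $\kappa=\kappa'=1$. With zero
control, $|x|$ does not increase. The closure of the set reachable from a point by the
flows of the $b_i$ is compact and forward invariant. So is its subset of points of least
norm. This subset lies in $\bigcap_j\ker A_j$, where $b_i=B_i$, and therefore equals
$\{0\}$. Thus every point can be steered into any ball about $0$. Inserting short visits
makes the schedule follow $\G$ between prescribed regimes. By continuity, finitely many
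schedules serve a compact set. The balls are forward invariant, so the last visits can be
prolonged to a common time. Apply Proposition~\ref{prop:small} and
Theorem~\ref{thm:every}.
\end{proof}

\begin{remark}[Countably many regimes]
As in the example of \citep{Cheng}, add a level $n\in\{0,1,\dots\}$ that rises at rate
$1$ and falls at rate $n$. Take the noise to be $\sqrt{1+n}\,\sigma_i$ with constant
$\sigma_i$. Choose $\alpha_{i,n}\propto2^n/n!$ and $U=\beta(1+|x|^2)^{1/2}$. The level
contributes $1-n/2$ to $\hat q-q$, and the noise contributes at most $C\beta^2(1+n)$ to
$r$. For small $\beta$, \eqref{eq:vol} holds with
$g_{i,n}=\beta x\cdot A_ix/(1+|x|^2)^{1/2}+n/4$. The function $1+|x|^2+n$ gives
nonexplosion. So Theorem~\ref{thm:main} applies with $\mathcal J=\Sset\times\{0\}$.
\end{remark}

\subsection{Anharmonic networks with velocity flips}
Let $(\mathcal V,\mathcal E)$ be a finite connected simple graph with oriented edges, and let
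\[
H(\sq,\spp)=\sum_{v\in\mathcal V}\Bigl(\frac{\spp_v^2}2+\Psi_v(\sq_v)\Bigr)
+\sum_{e=(u,v)\in\mathcal E}\Psi_e(\sq_u-\sq_v).
\]
The potentials are polynomials of degree at most $\ell$, where $\ell\ge4$ is even. The
coefficient of degree $\ell$ is positive for every edge, nonnegative for every vertex,
and positive for at least one vertex. No convexity is assumed. Attach heat baths with
frictions $\gamma_v>0$ and temperatures $T_v>0$ to a nonempty set
$\mathcal B\subset\mathcal V$, and put $\gamma_v=T_v=0$ elsewhere. The dynamics is
\begin{equation}\label{eq:network}
d\sq_v=\spp_v\,dt,\qquad
d\spp_v=-\partial_{\sq_v}H\,dt-\gamma_v\spp_v\,dt+\sqrt{2\gamma_vT_v}\,dW^v .
\end{equation}
In addition, each $\spp_v$ changes sign at its own constant positive rate.

\begin{theorem}\label{thm:network}
This process has a unique invariant probability $\pi$, and $\pi(e^{\beta'H})<\infty$ for
some $\beta'>0$. For every $\beta>0$ there are $M,\rho>0$ such that, for all
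$x=(\sq,\spp)$ and $t\ge0$,
\[
\|P_t(x,\cdot)-\pi\|_\TV\le Me^{\beta H(x)}e^{-\rho t}.
\]
\end{theorem}

\begin{proof}
\emph{1. Rewrite the flips as switching.}
Let $s\in\{\pm1\}^{\mathcal V}$ record the parity of the flips, and write the physical
momentum as $s_v\spp_v$. In the new variables the noise has the same law, and the drift is
\[
b_s=\sum_vs_vY_v-\sum_v\gamma_v\spp_v\partial_{\spp_v},\qquad
Y_v=\spp_v\partial_{\sq_v}-(\partial_{\sq_v}H)\partial_{\spp_v}.
\]
The graph $\G$ is the hypercube. It suffices to verify the hypotheses of
Theorem~\ref{thm:every} for this process, since the physical process is its image.

Take $0<\beta_0<1/\max T_v$ and $U=\beta_0H+C\ge1$. Then
\[
r_s=\sum_v\gamma_v(1-\beta_0T_v)(1-\beta_0\spp_v^2),\qquad
e^{-U}\LL_se^U=\beta_0\sum_v\gamma_v\bigl(T_v-(1-\beta_0T_v)\spp_v^2\bigr).
\]
This gives nonexplosion and Assumption~\ref{ass:vol}, with
$g_s=\beta_0\sum_v\gamma_v(1-\beta_0T_v)\spp_v^2$. Give $\sq_v$ weight $2$ and $\spp_v$
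weight $\ell$. The part $H^\infty$ of $H$ of weighted degree $2\ell$ is positive away from
$0$. Put $|x|_*=(H^\infty)^{1/(2\ell)}$. Assumptions~\ref{ass:flow}(i) and
\ref{ass:poly}(i),(ii) hold with $\kappa=\ell-2$, $\kappa'=2\ell$, $\omega_s=R^\kappa$
and $B_s=\sum_vs_vY_v^\infty$. Here $Y_v^\infty$ is formed from $H^\infty$.

\emph{2. Exclude a common undamped set.}
Let $\Sigma$ be invariant under all $B_s$ and contain no damped point. Then $\spp_v=0$ on
$\Sigma$ for $v\in\mathcal B$. The polynomials vanishing on $\Sigma$ are stable under
every $B_s$, hence under every $Y_v^\infty$. Suppose that $\spp_u=0$ on $\Sigma$, and let
$v$ be a neighbor of $u$. Then $\partial_{\sq_u}H^\infty=-Y_u^\infty\spp_u$ vanishes on
$\Sigma$, and so do all its derivatives along $Y_v^\infty$. By analyticity it vanishes
along the $Y_v^\infty$-orbit of each point of $\Sigma$. On that orbit only
$(\sq_v,\spp_v)$ moves, and $\partial_{\sq_u}H^\infty$ is strictly monotone in $\sq_v$.
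So $\sq_v$ is constant and $\spp_v=0$. By connectedness, $\nabla H^\infty=0$ on $\Sigma$.
Euler's identity gives $\Sigma\subset\{0\}$, which proves Assumption~\ref{ass:flow}(ii).

\emph{3. Check the brackets.}
The real span of the brackets in Assumption~\ref{ass:poly}(iii) is an ideal in the Lie
algebra generated by the drifts and noise columns. That algebra contains each $Y_v$,
which is half the difference of two drifts. Suppose that $\partial_{\spp_u}$ lies in the
ideal, as it does for $u\in\mathcal B$. If $e$ joins $u$ and $v$, the ideal also contains
\[
[Y_u,\partial_{\spp_u}]=-\partial_{\sq_u},\qquad
[Y_v,\partial_{\sq_u}]=-\Psi_e''\,\partial_{\spp_v}.
\]
Taking $\ell-2$ further brackets with $\partial_{\sq_u}$ gives a nonzero constant multiple
of $\partial_{\spp_v}$. By connectedness the ideal contains all coordinate fields.

\emph{4. Check accessibility.}
A control can cancel the friction. So controlled paths can follow the fields
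$\sum_vs_vY_v+c\,\partial_{\spp_u}$, with $u\in\mathcal B$ and $c\in\{0,\pm1\}$. This
family of complete fields is symmetric under change of sign, and it is bracket generating
by Step~3. The Chow--Rashevskii theorem \citep[Chapter~5]{AS} shows that it steers any
point to $0$. Following a field and then its negative uses up any prescribed amount of
time. Short inserted visits make the schedule follow $\G$ between prescribed regimes, with
arbitrarily small error. Continuity and compactness now give the hypothesis of
Proposition~\ref{prop:small}.
\end{proof}

Switching is essential to this proof. Take a path of three sites with a single bath at the
center and identical even potentials on the two arms. In every frozen regime the ends can
oscillate in opposition while the center stays at rest. The condition on the placement of
the baths in \citep{CEHR} excludes such networks.

\subsection{The volume condition and the exceptional set}\label{subsec:example}
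Let $d=3$ and $\sigma=0$, and let two regimes alternate at rate one. In
\eqref{eq:polymodel} take $c_1=c_2=(2,2,0)$ and
\[
\begin{aligned}
B_1&=(x_2^2-x_3^2,\,-x_1x_2,\,x_1x_3),& A_1&=\operatorname{diag}(0,1,1),\\
B_2&=(-x_1x_2,\,x_1^2-x_3^2,\,x_2x_3),& A_2&=\operatorname{diag}(1,0,1).
\end{aligned}
\]
Both fields conserve $|x|$ and have zero divergence, and $A_1+A_2$ is positive definite.
By Proposition~\ref{prop:poly}, the process is exponentially recurrent from almost every state.

The quadrant $\{x_1,x_2\ge0,\ x_3=0\}$ is forward invariant. Let $e_i$ be the $i$th
coordinate vector. On the quadrant, in regime $i$,
\[
\tfrac12\tfrac d{dt}|x+e_i|^2=2(1+x_1+x_2)\ge2|x+e_i|.
\]
Thus $|X_t+e_{\Lambda_t}|$ grows at rate at least $2$ between switches, and it drops by at
most $\sqrt2$ at a switch. By the law of large numbers, $|X_t|\to\infty$ almost surely
from every point of the quadrant.

So the null set $\{V=\infty\}$ in Theorem~\ref{thm:main} can be nonempty. This system has
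no finite proper function satisfying a Foster--Lyapunov inequality, so such an inequality
cannot prove the theorem. Now restrict the system to the plane $x_3=0$. It satisfies
\eqref{eq:polymodel} and \eqref{eq:rank}, except that $\dv B_i=-x_i$, and it escapes from
an open set. The control of volume therefore cannot be omitted.

Table~\ref{tab} lists the source of stability in related results. Our theorems do not
contain the last two entries. Those models have common equilibria among their undamped
states, which Assumption~\ref{ass:flow}(ii) excludes. Our proof also gives no explicit
value of $\rho$, because Proposition~\ref{prop:tight} uses compactness.

\begin{table}[ht]
\centering\small
\caption{Sources of stability in related results.}\label{tab}
\begin{tabular}{@{}p{0.36\linewidth}p{0.58\linewidth}@{}}
\toprule
Reference & Source of stability\\
\midrule
\citet{Cheng} & A joint Lyapunov function is assumed.\\
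\citet{TM} & The averaged dissipation rate is favourable.\\
\citet[Thm.~1.1]{BL} & A single flow has no undamped invariant set.\\
\citet{CEHR} & The baths control the graph without switching.\\
\citet{HM} & The flows of two specific splittings are solvable.\\
\citet[Thm.~1.12]{BBCL} & The nonlinearity is resampled from an open set.\\
\bottomrule
\end{tabular}
\end{table}

\appendix
\section{Two facts about a frozen diffusion}\label{app}
Fix a regime and omit its index. The operator
$\hat\LL\phi=e^U\LL^*(e^{-U}\phi)-r\phi$ has the same second-order part as $\LL$, a smooth
drift, and no zeroth-order term. Let $\hat Y$ be its diffusion, with lifetime $\hat\zeta$.
Let $\hat P_t^k$ be the corresponding Feynman--Kac semigroup, killed at $\hat\zeta$.

\begin{lem}[Duality]\label{lem:dual}
For locally bounded Borel $k$ and Borel $f,\phi\ge0$,
\[
\m(f\,P_t^k\phi)=\m(\phi\,\hat P_t^{k-r}f).
\]
\end{lem}

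\begin{proof}
First let $b,\sigma,k,f,\phi$ be smooth and compactly supported. Both semigroups then
preserve $C_c^\infty$. Integration by parts shows that
$s\mapsto\m(\hat P_s^{k-r}f\cdot P_{t-s}^k\phi)$ is constant. Bounded pointwise limits
extend the identity to bounded Borel $k,f,\phi$.

In general, let $O$ be a closed ball and cut off $b,\sigma$ outside a neighborhood of $O$.
Apply the identity to $k\one_O+N\one_{O^c}$ and let $N\to\infty$. On both sides only paths
that stay in $O$ remain, and these are not affected by the cutoff. Let $O\uparrow\R^d$, and
use monotone convergence for unbounded $f,\phi$.
\end{proof}

\begin{lem}[Power inequality]\label{lem:power}
Let $\lambda$ be a constant with $\lambda-r\ge1$, and let $\phi\ge0$ be bounded and Borel.
Then $(\phi\,\m)G^\lambda=f\m$ with $0\le f\le\sup\phi$. For $p=1+\eps\in(1,2]$,
\[
f^p\,\m\le(pf^\eps\phi\,\m)\,G^{p\lambda-\eps r}.
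\]
\end{lem}

\begin{proof}
Put $e_t=\exp\{-\int_0^t(\lambda-r)(\hat Y_s)\,ds\}$ and
$A_t=e_t^{-1}\int_t^{\hat\zeta}e_s\phi(\hat Y_s)\,ds\le\sup\phi$. By Lemma~\ref{lem:dual},
the density is $f(x)=\hat\E_xA_0$. Differentiating $(e_tA_t)^p$ gives
\[
A_0^p=p\int_0^{\hat\zeta}e_t^p\,\phi(\hat Y_t)A_t^\eps\,dt .
\]
Jensen's inequality gives $f^p\le\hat\E A_0^p$. Since $\eps\le1$, the Markov property and
concavity bound the conditional expectation of $A_t^\eps$ at time $t$ by
$f(\hat Y_t)^\eps$. Therefore
\[
f^p\le\int_0^\infty\hat P_t^{p(\lambda-r)}(pf^\eps\phi)\,dt .
\]
Apply Lemma~\ref{lem:dual} with $k=p\lambda-\eps r$, for which $k-r=p(\lambda-r)$.
\end{proof}

\end{document}
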